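# Newton equations at infinity: sharp rigidity for n ≥ 2 and new integrable potentials for n = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy proved that a time-periodic Newton equation on $\mathbb T^n$, $n\ge3$, is trivial if no orbit near infinity has conjugate points. We show that for every $n\ge2$ and every nontrivial equation, the proportion of initial conditions of large speed $R$ whose orbits have conjugate points is at least $c/R$. This is sharp. For $n=1$ we construct real-analytic integrable potentials that are not travelling waves. Some are totally integrable at infinity and some are not. This answers the three questions in Bialy's paper.

## 1. Introduction

Let $g$ be a smooth Riemannian metric on $\mathbb T^n$ and let $u$ be a smooth function on $\mathbb T^n\times S^1$, where $S^1=\mathbb R/\mathbb Z$. Consider
$$\nabla_{\dot q}\dot q=-\nabla_q u(q,t),\qquad H=\tfrac12|p|^2+u(q,t).$$
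Let $\mathcal M\subset T^*\mathbb T^n\times S^1$ be the union of the complete orbits without conjugate points. Let $\mathcal N$ be its complement, and put $d\mu=dp\,dq\,dt$.

We call the system *trivial* if $g$ is flat and $u$ does not depend on $q$. Following [B1], it is *totally integrable at infinity* if a neighbourhood of infinity in $T^*\mathbb T^n$ is filled by smooth embedded Lagrangian tori that are homologous to the zero section and invariant under the time-one map.

### Previous results

Burago and Ivanov [BI] proved that a Riemannian torus without conjugate points is flat. Bialy and Polterovich [BP] proved, for all $n\ge1$, that $\mathcal N=\emptyset$ implies triviality. The strongest result at infinity that I know of is the following.

**Theorem (Bialy [B1]).** *Let $n\ge3$. If $\mathcal M\supset\{|p|>R\}$ for some $R$, the system is trivial. In particular, total integrability at infinity implies triviality.*

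For $n=1$ this fails for the travelling waves $u=V(aq+bt)$. Bialy asked three questions.

1. Does the theorem hold for $n=2$?
2. Is it enough that $\mu(\mathcal N)<\infty$?
3. For $n=1$, are travelling waves the only potentials that are totally integrable at infinity? Are there integrable systems that are not totally integrable at infinity?

The first half of question 3 was posed again in 2026 [OP, Question 3]. For integrals polynomial in $p$, the known results point towards rigidity. For example, a quartic integral forces a travelling wave [B2]; see also [BM]. In a related autonomous problem, the preprint [CK] presents analytic non-Liouville metrics on $\mathbb T^2$ that are integrable on an open part of the energy surface.

### New results for n ≥ 2

Let $\mathbb P_R$ be the probability measure on $\{|p|=R\}$ for which $q$ is distributed by Riemannian volume, $t$ is uniform, and $p$ is uniform on its sphere. Put $\nu(R)=\mathbb P_R(\mathcal N)$.

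If $g$ is flat, identify the torus isometrically with $\mathbb R^n/\Gamma$. Let $k$ be a primitive vector of the dual lattice $\Gamma^*$, and put $e_k=k/|k|$. Let $\Pi_k$ denote averaging along the subtorus $k^\perp/(k^\perp\cap\Gamma)$. It keeps exactly the spatial Fourier modes in $\mathbb Zk$. Thus
$$\Pi_ku(q,t)=U_k(e_k\cdot q,t),$$
where $U_k(x,t)$ has period $1/|k|$ in $x$. Let $\mathcal N_k$ be the set of $(y,x,t)\in\mathbb R\times(\mathbb R/|k|^{-1}\mathbb Z)\times S^1$ whose orbits under $\frac12y^2+U_k(x,t)$ have conjugate points. Put
$$m_k=|k|\int_{\mathcal N_k}dy\,dx\,dt\in[0,\infty].$$

**Theorem A.** *Let $n\ge2$.*

1. *If $g$ is not flat, then $\liminf_{R\to\infty}\nu(R)>0$.*
2. *If $g$ is flat, then*
$$\liminf_{R\to\infty}R\,\nu(R)\ \ge\ \frac{s_{n-2}}{s_{n-1}}\sum_k m_k. \tag{1}$$
*Here $s_d$ is the area of the unit $d$-sphere, $s_0=2$, and $k$ runs over the primitive vectors up to sign. The right side is positive unless $u$ is independent of $q$.*
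3. *For $u=\cos2\pi q_1$ on $\mathbb R^n/\mathbb Z^n$, both sides of (1) are finite and equal.*

**Corollary.** *Let $n\ge2$. Each of the following conditions implies that the system is trivial.*

* (a) *$\liminf R\,\nu(R)=0$. This holds, for example, if $\mathcal M$ contains the hypersurfaces $\{|p|=R_i\}$ for a single sequence $R_i\to\infty$.*
* (b) *$\liminf R^{1-n}\mu(\mathcal N\cap\{|p|\le R\})=0$. This holds, for example, if $\mu(\mathcal N)<\infty$.*
* (c) *$n=2$ and the system is totally integrable at infinity.*

So the answer to questions 1 and 2 is yes. By part 3 of Theorem A, the rates in (a) and (b) are optimal.

### New results for n = 1

Now let $H=\frac12p^2+u(q,t)$ with $(q,t)\in\mathbb T^2=\mathbb R^2/\mathbb Z^2$. We show that travelling waves of different speeds can be superposed nonlinearly without losing integrability.

**Theorem B.** *Let $J$ be a finite or infinite set of consecutive integers. Let $(\omega_j)_{j\in J}$ be rational numbers with $\inf(\omega_{j+1}-\omega_j)>0$. Let $V_j:\mathbb R\to\mathbb R$ be nonconstant functions of mean zero with*
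$$V_j(Q+1)=V_j(Q+\omega_j)=V_j(Q).$$
*Assume that, for some $\sigma>0$, each $V_j$ extends holomorphically to $\Sigma_j=\{|\operatorname{Im}Q|<\sigma(1+|\omega_j|)\}$, and that the numbers $v_j=\sup_{\Sigma_j}|V_j|$ have finite sum.*

*Then for every sufficiently small real $\varepsilon\neq0$ there is a real-analytic potential on $\mathbb T^2$,*
$$u_\varepsilon(q,t)=\varepsilon\sum_{j\in J}V_j(q-\omega_jt)+O(\varepsilon^2), \tag{2}$$
*with the error uniform on a fixed complex neighbourhood of $\mathbb T^2$, such that the following hold.*

1. *The system has a $C^\infty$ first integral on the whole phase space $\mathbb R\times\mathbb T^2$. Its critical set is a locally finite union of periodic orbits.*
2. *If $J$ is finite, the system is totally integrable at infinity, and the foliation near infinity is real-analytic.*
3. *If $J$ is infinite, then $\mathcal N$ is unbounded and the system is not totally integrable at infinity.*
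4. *If $|J|\ge2$, then $u_\varepsilon$ is not of the form $V(aq+bt)+c(t)$.*

For example, there is an analytic potential
$$\varepsilon\cos2\pi q+\varepsilon\cos2\pi(q-t)+O(\varepsilon^2)$$
that is totally integrable at infinity. Indeed any real trigonometric polynomial can be the leading term, since it is a finite sum of travelling waves plus a function of $t$. An example with $J=\mathbb Z$ is $\omega_j=j$, $V_j=e^{-7|j|}\cos2\pi Q$, $\sigma=1$.

This answers both halves of question 3, with "integrable" understood in the smooth Liouville sense. The global integral is not claimed to be analytic or polynomial in $p$.

## 2. Proof of Theorem A and the Corollary

We use Jacobi's criterion: an orbit has conjugate points if and only if the second variation of the action is negative on some smooth, compactly supported vector field along it. In particular, $\mathcal N$ is open.

### 2.1. Non-flat metrics

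We use the rescaling from [B1]. By [BI], the unit covectors $(\xi,q_0)$ whose geodesics have conjugate points form a nonempty open set. Fix such a covector and a time $t_0$, and let $q(t)$ be the solution with initial condition $(R\xi,q_0,t_0)$.

The curve $\tau\mapsto q(t_0+\tau/R)$ solves Newton's equation with potential $R^{-2}u(q,t_0+\tau/R)$. On compact intervals this curve and the coefficients of its second variation converge to those of the geodesic. Hence $(R\xi,q_0,t_0)\in\mathcal N$ for all large $R$. Fatou's lemma gives part 1.

### 2.2. Averaging along a resonance

Let $g$ be flat, fix a primitive $k$, and write $e=e_k$. Call a unit vector $\xi\in k^\perp$ *generic* if $l\cdot\xi\ne0$ for all $l\in\Gamma^*\setminus\mathbb Zk$. Almost every unit vector of $k^\perp$ is generic. When $n=2$, both are.

**Lemma 1.** *If $\xi$ is generic and $(y,e\cdot q_0,t_0)\in\mathcal N_k$, then $(ye+\rho\xi,q_0,t_0)\in\mathcal N$ for all sufficiently large $\rho$.*

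*Proof.* Write the lifted solution as $q_\rho(t)=\rho(t-t_0)\xi+z_\rho(t)$. Then
$$z_\rho(t_0)=q_0,\qquad \dot z_\rho(t_0)=ye,\qquad |\ddot z_\rho|\le\sup|\nabla_q u|.$$
So every sequence $\rho\to\infty$ has a subsequence along which $z_\rho$ converges in $C^1_{\rm loc}$ to some $z$. Along this subsequence,
$$\int\chi(t)f(q_\rho(t),t)\,dt\longrightarrow\int\chi(t)\,(\Pi_kf)(z(t),t)\,dt \tag{3}$$
for every continuous $f$ on $\mathbb T^n\times S^1$ and every bounded measurable $\chi$ of compact support.

To prove (3), it suffices by uniform approximation to take $f=e^{2\pi i(l\cdot q+mt)}$. Replacing $z_\rho$ by $z$ changes the left side by $o(1)$. If $l\in\mathbb Zk$, the resulting integral equals the right side. Otherwise $l\cdot\xi\neq0$, and it tends to zero by the Riemann–Lebesgue lemma.

Apply (3) to the components of $\nabla_qu$, with $\chi$ the indicator of an interval. This gives $\ddot z=-\partial_xU_k(e\cdot z,t)\,e$. Hence $z$ is uniquely determined, the whole family converges, and $x=e\cdot z$ is the solution of the averaged system with initial condition $(y,e\cdot q_0,t_0)$.

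By hypothesis there is $\varphi\in C_c^\infty(\mathbb R)$ with
$$\int\big(\dot\varphi^2-\partial_x^2U_k(x(t),t)\,\varphi^2\big)dt<0.$$
The second variation along $q_\rho$ on the field $\varphi e$ is $\int(\dot\varphi^2-\partial_e^2u(q_\rho,t)\varphi^2)\,dt$. By (3) it converges to this negative number. ∎

### 2.3. The measure estimate

Write $p=ye+\sqrt{R^2-y^2}\,\xi$, with $\xi$ in the unit sphere of $k^\perp$. The uniform probability measure on $|p|=R$ is
$$\frac1{s_{n-1}R}\Big(1-\frac{y^2}{R^2}\Big)^{(n-3)/2}dy\,d\xi. \tag{4}$$
Fix $L>0$ and put $B_k=\{|p\cdot e_k|\le L\}$. The variable $e\cdot q$ is uniformly distributed modulo $1/|k|$. So Lemma 1 and Fatou's lemma give
$$\liminf_{R\to\infty}R\,\mathbb P_R(\mathcal N\cap B_k)\ge\frac{s_{n-2}}{s_{n-1}}\,|k|\int_{\mathcal N_k\cap\{|y|\le L\}}dy\,dx\,dt .$$

If $k'\ne\pm k$ is primitive, then $k'\cdot\xi\ne0$ for generic $\xi$. By (4) and dominated convergence, $R\,\mathbb P_R(B_k\cap B_{k'})\to0$. We may therefore add the bounds for finitely many $k$. Letting $L\to\infty$ and exhausting the primitive vectors proves (1).

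If $u$ depends on $q$, it has a nonzero Fourier mode in $\mathbb Zk\setminus\{0\}$ for some primitive $k$. Then $U_k$ depends on $x$. By the one-dimensional case of [BP], the open set $\mathcal N_k$ is nonempty, so $m_k>0$. This proves part 2.

For $u=\cos2\pi q_1$, the system is the product of a pendulum and a free motion. Only $k=(1,0,\dots,0)$ contributes, and $\mathcal N=\{(p_1,q_1,t)\in\mathcal N_k\}$. A pendulum orbit through a point with $|p_1|>2$ has the nowhere vanishing Jacobi field $\dot q_1$, so it has no conjugate points. Thus $\mathcal N_k$ is bounded, and (4) gives $R\,\nu(R)\to s_{n-2}m_k/s_{n-1}<\infty$. This proves part 3. ∎

### 2.4. Proof of the Corollary

Part (a) is immediate. Part (b) follows from Theorem A and
$$\mu(\mathcal N\cap\{|p|\le R\})=s_{n-1}\operatorname{vol}(\mathbb T^n,g)\int_0^R\nu(s)s^{n-1}ds.$$
Part (c) follows from (a) and the next lemma.

**Lemma 2.** *If $n\le2$ and the system is totally integrable at infinity, then $\mathcal N$ is bounded.*

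*Proof.* Let $\Lambda$ be one of the invariant tori. Its projection to $\mathbb T^n$ has degree $\pm1$, so it induces an isomorphism on $H^1$. After translating the fibres by a closed one-form, we may assume that $\Lambda$ is exact. The translated Hamiltonian is still Tonelli.

An exact Lagrangian torus in $T^*\mathbb T^n$ is Hamiltonian isotopic to the zero section. This is elementary for $n=1$ and is proved in [DGI] for $n=2$. By [AV], a Lagrangian submanifold that is Hamiltonian isotopic to the zero section and invariant under the time-one map of a time-periodic Tonelli Hamiltonian is a graph. Shifting the origin of time shows that all images of $\Lambda$ under the flow are graphs.

The orbits through $\Lambda$ therefore form a field of extremals. They minimize the action and have no conjugate points. Finally, $|p|$ changes by at most $\sup|\nabla_q u|$ in unit time, so such orbits fill a neighbourhood of infinity in $T^*\mathbb T^n\times S^1$. ∎

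## 3. Proof of Theorem B

We first build an integrable system from local pieces. Away from the resonances $\omega_j$ it has action-angle variables and a Hamiltonian $\alpha(I)$. Near each resonance it is a deformed pendulum. We then solve a nonlinear Riemann–Hilbert problem in the complex momentum plane, and Liouville's theorem forces the glued Hamiltonian to be $\frac12p^2+u(q,t)$. This last device is borrowed from the twistor construction for the dispersionless KP hierarchy; see Takasaki and Takebe [TT].

### 3.1. Notation

Fix $r>0$ with $\omega_{j+1}-\omega_j\ge30r$ for all $j$. Define subsets of $\mathbb C$ by
$$D(b)=\{|z|<br\},\qquad A(a,b)=\{ar<|z|<br\},$$
$$D_j(b)=\omega_j+D(b),\qquad A_j(a,b)=\omega_j+A(a,b),$$
$$W(a)=\{z:|z-\omega_j|>ar\text{ for all }j\}.$$
Constants $C$ and $O(\cdot)$ depend only on $r$, $\sigma$ and $\sum v_j$. In particular, they are uniform in $j$. We use two elementary facts.

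**Splitting.** A bounded holomorphic function $f$ on one of these annuli, with centre $z_0$, has a Laurent decomposition $f=f^++f^-$. Here $f^+$ is holomorphic inside the outer circle and $f^-$ is holomorphic outside the inner circle. They satisfy
$$|f^+(z)|\le C\sup|f|,\qquad |f^-(z)|\le \frac{C\sup|f|}{|z-z_0|}. \tag{5}$$

**Inversion.** Let $U$ be a disc or an annulus, and let $U_s$ be the set of its points at distance more than $sr$ from $\partial U$. Suppose $\varphi$ is holomorphic on $U$ and $|\varphi-\mathrm{id}|\le r/10$. Then $\varphi$ is injective on $U_1$ and has a holomorphic inverse $U_2\to U_1$. This follows from Cauchy's estimate and Rouché's theorem. If $\varphi$ depends holomorphically on parameters, so does the inverse.

### 3.2. The outer Hamiltonian

For small complex $\varepsilon$, $Q\in\Sigma_j$ and $\lambda\in A(1,13)$, put
$$\eta_j(Q,\lambda)=\lambda\sqrt{1-2\varepsilon V_j(Q)/\lambda^2},\qquad \bar\eta_j(\lambda)=\int_0^1\eta_j(Q,\lambda)\,dQ.$$
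Thus $\frac12\eta_j^2+\varepsilon V_j=\frac12\lambda^2$. Since $V_j$ has mean zero,
$$\eta_j=\lambda-\varepsilon V_j(Q)/\lambda+O(|\varepsilon|^2v_j),\qquad \bar\eta_j=\lambda+O(|\varepsilon|^2v_j). \tag{6}$$

Let $\mathcal H$ be the Banach space of sequences $h=(h_j)$ of holomorphic functions on $D(13)$ with $\|h\|=\sup_j\sup|h_j|<\infty$. Separating even and odd parts, write uniquely
$$h_j(\lambda)=c_j-\lambda f_j(\lambda^2/2)-\lambda^2g_j(\lambda^2/2).$$
The functions $f_j,g_j$ are holomorphic on the disc of radius $(13r)^2/2$, and $c_j,f_j,g_j=O(\|h\|)$. On $A(1,13)$ define
$$\begin{aligned}
I_j(\lambda)&=\omega_j+f_j(\lambda^2/2)+\big(1+g_j(\lambda^2/2)\big)\bar\eta_j(\lambda),\\
\beta_j(\lambda)&=c_j+\tfrac12\lambda^2-\tfrac12\big(I_j(\lambda)-\omega_j\big)^2.
\end{aligned}\tag{7}$$
If $\delta=|\varepsilon|+\|h\|$ is small, then
$$I_j=\omega_j+\lambda+O(\delta),\qquad \beta_j=h_j+O(\delta^2). \tag{8}$$
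So $I_j$ has an inverse $\lambda_j(z)=z-\omega_j+O(\delta)$ on $A_j(3,9)$. Put $\psi_j=\beta_j\circ\lambda_j$.

**Lemma 3.** *For small $\varepsilon$ one can choose $h=O(|\varepsilon|^2)$ so that all the $\psi_j$ are restrictions of one bounded holomorphic function $\beta$ on $W(3)$. Moreover, $\beta(z)=O(1/|\operatorname{Im}z|)$ as $|\operatorname{Im}z|\to\infty$. For real $\varepsilon$, all these functions are real at real points.*

*Proof.* Let $\gamma_j$ be the image of the circle $|\zeta|=6r$ under $I_j$. It is an analytic Jordan curve. Cauchy's formula gives
$$\frac1{2\pi i}\oint_{|\zeta|=6r}\frac{\beta_j(\zeta)I_j'(\zeta)}{I_j(\zeta)-z}\,d\zeta=
\begin{cases}\psi_j^+(z),&z\text{ inside }\gamma_j,\\ -\psi_j^-(z),&z\text{ outside }\gamma_j.\end{cases} \tag{9}$$

Replace $\varepsilon$ by $0$, keeping $h$ fixed. By (6), this changes $I_j$ and $\beta_j$ by $O(|\varepsilon|^2v_j)$. It also makes them holomorphic on $D(13)$, so that the integral vanishes for $|z-\omega_j|\ge7r$. Hence
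$$|\psi_j^-(z)|\le\frac{C|\varepsilon|^2v_j}{|z-\omega_j|}\qquad\text{for }|z-\omega_j|\ge7r. \tag{10}$$
It therefore suffices to make all the functions
$$\Phi_j=\psi_j^+-\sum_{l\ne j}\psi_l^-\qquad\text{on }D_j(9)$$
vanish. Then $\beta=\sum_l\psi_l^-$ has the required properties.

To avoid a loss of domain, we pull $\Phi_j$ back by $I_j$. The divided difference $(I_j(\zeta)-I_j(\lambda))/(\zeta-\lambda)$ is holomorphic and equal to $1+O(\delta)$ on $A(5,7)\times A(1,13)$. This follows from (8), directly if $|\zeta-\lambda|\ge r$ and by Cauchy's estimate otherwise. Its logarithmic derivative in $\zeta$ is
$$\kappa_j(\zeta,\lambda)=\frac{I_j'(\zeta)}{I_j(\zeta)-I_j(\lambda)}-\frac1{\zeta-\lambda}.$$
So $\kappa_j$ is holomorphic, and it is $O(\delta)$ for $|\zeta|=6r$. On the whole annulus $A(1,13)$ define
$$G_j(\lambda)=\beta_j^+(\lambda)+\frac1{2\pi i}\oint_{|\zeta|=6r}\beta_j(\zeta)\kappa_j(\zeta,\lambda)\,d\zeta-\sum_{l\ne j}\psi_l^-(I_j(\lambda)).$$
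By (9), $G_j=\Phi_j\circ I_j$ just inside the circle $|\lambda|=6r$. By continuation this holds in a neighbourhood of the circle.

By (5), (8) and (10),
$$(G_j^+)_j=h+O(\delta^2)\quad\text{in }\mathcal H.$$
The map $(\varepsilon,h)\mapsto(G_j^+)_j$ is holomorphic near the origin of $\mathbb C\times\mathcal H$, because it is bounded and all its point evaluations are holomorphic. The implicit function theorem gives a unique small $h=h(\varepsilon)$ with $G_j^+=0$ for all $j$, and $h=O(|\varepsilon|^2)$. For real $\varepsilon$, uniqueness gives $h_j(\bar\lambda)=\overline{h_j(\lambda)}$.

Now $G_j=G_j^-$ is holomorphic on $|\lambda|>r$ and vanishes at infinity. Let $M$ be the maximum of $|G_j|$ on $|\lambda|=6r$. By the maximum principle, $|G_j|\le M$ outside this circle and $|\Phi_j|\le M$ inside $\gamma_j$. Thus $|G_j|\le M$ on both sides of the circle, and $|G_j|$ has an interior local maximum. So $G_j$ is constant, hence zero. It follows that $\Phi_j=0$. ∎

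From now on $\varepsilon$ is real and $h=h(\varepsilon)$. Put
$$\alpha(z)=\tfrac12z^2+\beta(z),\qquad E_j(z)=\tfrac12\lambda_j(z)^2.$$
By (7), $E_j=\beta+\frac12(z-\omega_j)^2-c_j$. Hence
$$E_j'=\alpha'-\omega_j\qquad\text{on }A_j(3,9). \tag{11}$$

### 3.3. The inner Hamiltonians

For $Q\in\Sigma_j$ and $\eta\in D(12)$, set
$$\mathcal P_j(Q,\eta)=\omega_j+f_j(E)+(1+g_j(E))\,\eta,\qquad\text{where } E=\tfrac12\eta^2+\varepsilon V_j(Q).$$
We have $\mathcal P_j=\omega_j+\eta+O(\varepsilon^2)$. So $\mathcal P_j(Q,\cdot)$ is injective on $D(11)$ and has an inverse $Y_j(Q,\cdot)$ on $D_j(10)$. Define
$$K_j(Q,P)=\tfrac12Y_j(Q,P)^2+\varepsilon V_j(Q)\qquad\text{on }\Sigma_j\times D_j(10).$$

Let $z\in A_j(3,9)$ and $\lambda=\lambda_j(z)$. By (7),
$$\mathcal P_j(Q,\eta_j(Q,\lambda))=z+\chi_j(Q,z),$$
where
$$\chi_j(Q,z)=\big(1+g_j(\lambda^2/2)\big)\big(\eta_j(Q,\lambda)-\bar\eta_j(\lambda)\big).$$
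The function $\chi_j$ has period one and mean zero in $Q$. Therefore
$$w_j(Q,z)=\int_0^1s\,\chi_j(Q+s,z)\,ds$$
satisfies $\partial_Qw_j=\chi_j$. On $\Sigma_j\times A_j(3,9)$ we obtain the Hamilton–Jacobi equation
$$K_j\big(Q,z+\partial_Qw_j(Q,z)\big)=E_j(z). \tag{12}$$
By (6),
$$w_j=O(|\varepsilon|v_j),\qquad \partial_Qw_j=-\frac{\varepsilon V_j(Q)}{z-\omega_j}+O(\varepsilon^2v_j). \tag{13}$$
The functions $Y_j$, $K_j$ and $w_j$ are invariant under $Q\mapsto Q+1$ and $Q\mapsto Q+\omega_j$.

### 3.4. The Riemann–Hilbert problem

Let
$$X=\{(q,t)\in\mathbb C^2/\mathbb Z^2:\ |\operatorname{Im}q|,|\operatorname{Im}t|<\sigma/2\}.$$
Let $\mathcal B$ be the Banach space of sequences $a=(a_j)$ such that $a_j(p,q,t)$ is holomorphic on $A_j(5,7)\times X$ and $\|a\|=\sum_j\sup|a_j|<\infty$. Splitting in the variable $p$, define
$$a^{\rm ex}=\sum_la_l^-\quad\text{on }W(5)\times X,\qquad a_j^{\rm in}=\sum_{l\ne j}a_l^--a_j^+\quad\text{on }D_j(7)\times X.$$
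By (5), these functions are bounded by $C\|a\|$. On the overlap, $a^{\rm ex}-a_j^{\rm in}=a_j$.

For $(a,b)\in\mathcal B^2$ put
$$\theta=q+a^{\rm ex},\qquad I=p+b^{\rm ex},\qquad Q_j=q-\omega_jt+a_j^{\rm in},\qquad P_j=p+b_j^{\rm in}.$$
Here $\theta$ is defined modulo $\mathbb Z$, and $Q_j$ modulo $\mathbb Z+\omega_j\mathbb Z$. Their differentials are single-valued, and so are the compositions with $Y_j$, $K_j$ and $w_j$. Consider the equations
$$a_j=\partial_zw_j(Q_j,I),\qquad b_j=-\partial_Qw_j(Q_j,I)\qquad\text{on }A_j(5,7)\times X. \tag{14}$$

Let $(a,b)$ lie in a small fixed ball of $\mathcal B^2$. Then on $A_j(5,7)\times X$ we have $I\in A_j(4,8)$, and $Q_j\in\Sigma_j$ stays at distance at least $\sigma/4$ from $\partial\Sigma_j$. By (13) and Cauchy's estimates, the right side of (14) defines a map into $\mathcal B^2$ whose norm and Lipschitz constant are at most $C|\varepsilon|\sum v_j$.

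For small $\varepsilon$ the contraction principle gives a unique solution in the ball, and $\|(a,b)\|=O(|\varepsilon|)$. By uniqueness it is real at real points. By (13) and (14),
$$b_j=\frac{\varepsilon V_j(q-\omega_jt)}{p-\omega_j}+O(\varepsilon^2v_j).$$

Define the potential by
$$u_\varepsilon(q,t)=\sum_j\frac1{2\pi i}\oint_{|p-\omega_j|=6r}b_j(p,q,t)\,dp.$$
It is holomorphic on $X$ and real on $\mathbb T^2$, and it satisfies (2). Write $u=u_\varepsilon$ and $H=\frac12p^2+u$.

### 3.5. The glued system is Newton's equation

Put $F_j=K_j(Q_j,P_j)$ on $D_j(7)\times X$.

**Lemma 4.** *We have*
$$dp\wedge dq-dH\wedge dt=
\begin{cases}
dI\wedge(d\theta-\alpha'(I)\,dt)&\text{on }W(5)\times X,\\
dP_j\wedge dQ_j-dF_j\wedge dt&\text{on }D_j(7)\times X.
\end{cases}$$
*Moreover, $F_j=E_j(I)$ on $A_j(5,7)\times X$.*

*Proof.* On the overlap, (14) says that
$$P_j=I+\partial_Qw_j(Q_j,I),\qquad \theta-\omega_jt=Q_j+\partial_zw_j(Q_j,I).$$
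This is the canonical transformation generated by $QI+w_j(Q,I)$. Hence
$$dP_j\wedge dQ_j=dI\wedge(d\theta-\omega_j\,dt).$$
By (12), $F_j=E_j(I)$. By (11), $dF_j=(\alpha'(I)-\omega_j)\,dI$. So the forms on the right side of the lemma agree on the overlaps. They define one holomorphic two-form $\Omega$ on $\mathbb C\times X$.

On $W(5)\times X$, the coefficients of $dp\wedge dq$, $dp\wedge dt$ and $dq\wedge dt$ in $\Omega$ are
$$\begin{aligned}
\Omega_{pq}&=I_p\theta_q-I_q\theta_p,\\
\Omega_{pt}&=I_p(\theta_t-\alpha'(I))-I_t\theta_p,\\
\Omega_{qt}&=I_q(\theta_t-\alpha'(I))-I_t\theta_q.
\end{aligned}$$
Fix real $(q,t)$. By Cauchy's estimates, these entire functions of $p$ are $O(1+|p|)$ on $\overline{W(6)}$. The maximum principle extends the bound to the discs $D_j(6)$. By Liouville's theorem, they are affine in $p$.

To identify them, let $p=iy$ with $y\to+\infty$. By (5) and Cauchy's estimates:

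* $a^{\rm ex}$, $b^{\rm ex}$ and their $q$- and $t$-derivatives are $O(1/y)$;
* their $p$-derivatives are $O(1/y^2)$.

By Lemma 3, $\alpha'(I)=p+O(1/y)$. Since $|p|\le|p-\omega_l|$, (5) also gives $|p\,b_l^-|\le C\sup|b_l|$. Dominated convergence of the series then shows that $p\,b^{\rm ex}\to u$ uniformly on $X$. Hence $p\,I_q\to u_q$, and
$$\Omega_{pq}=1+o(1),\qquad\Omega_{pt}=-p+o(1),\qquad\Omega_{qt}=-u_q+o(1).$$
The coefficients are affine, so the errors vanish identically. Therefore
$$\Omega=dp\wedge dq-p\,dp\wedge dt-u_q\,dq\wedge dt=dp\wedge dq-dH\wedge dt$$
for real $(q,t)$, and then on $\mathbb C\times X$ by continuation. ∎

### 3.6. The dynamics

We now restrict to real points. The Newton vector field
$$Z=\partial_t+p\,\partial_q-u_q\,\partial_p$$
spans the kernel of $\Omega$.

For $p\in W(5)$, the forms $dI$ and $d\theta-\alpha'(I)dt$ are independent, because their product $\Omega$ is nonzero. So $\iota_Z\Omega=0$ gives $ZI=0$.

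For $p\in D_j(7)$, the functions $(P_j,Q_j,t)$ are local coordinates, because $\Omega\wedge dt\ne0$. There $\iota_Z\Omega=0$ gives
$$\dot Q_j=\partial_PK_j,\qquad\dot P_j=-\partial_QK_j. \tag{15}$$
In particular, writing $Y_j=Y_j(Q_j,P_j)$, the function
$$F_j=\tfrac12Y_j^2+\varepsilon V_j(Q_j) \tag{16}$$
is a first integral there.

Cauchy's estimates give two further facts. First, $I=p+O(|\varepsilon|)$ and $I_p=1+O(|\varepsilon|)$ on $\overline{W(6)}$. Second, on $|p-\omega_j|\le6r$ the pair $(Y_j,Q_j)$ is $O(|\varepsilon|)$-close in $C^1$ to $(p-\omega_j,\,q-\omega_jt)$. Thus for each $t$, with $q$ lifted to $\mathbb R$, this pair maps the strip diffeomorphically onto a set containing $\{|Y|\le5r\}$.

**Proof of part 1.** On $\mathbb R\cap A_j(3,9)$, the derivative $E_j'=\lambda_j\lambda_j'$ has the sign of $z-\omega_j$. So $(-1)^jE_j'$ to the right of $\omega_j$ has the same sign as $(-1)^{j+1}E_{j+1}'$ to the left of $\omega_{j+1}$. Hence there is a smooth, nowhere vanishing function on $\mathbb R\cap W(4)$ that equals $(-1)^jE_j'$ on each $\mathbb R\cap A_j(4,8)$.

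Let $\varphi$ be a primitive of this function. Choose the constants of integration successively on the intervals of $\mathbb R\cap W(4)$, so that
$$\varphi=(-1)^jE_j+d_j\qquad\text{on }\mathbb R\cap A_j(4,8),$$
with the same constant $d_j$ on both sides of $\omega_j$. Define
$$F=\varphi(I)\ \text{ for }p\in W(5),\qquad F=(-1)^jF_j+d_j\ \text{ for }p\in D_j(7).$$
By Lemma 4 the definitions agree on the overlaps. So $F$ is a global smooth first integral.

On $\overline{W(6)}$ we have $F_p\neq0$. By (16), the critical set of $F$ in the strip $|p-\omega_j|\le6r$ is
$$\{Y_j=0,\ V_j'(Q_j)=0\}.$$
Since $V_j$ is analytic and nonconstant and $\omega_j$ is rational, this is a finite union of periodic orbits.

**Proof of part 2.** If $J$ is finite, $W(6)$ contains all $p$ with $|p|$ large. There $I_p>0$ and $I-p$ is bounded. So for large $|c|$, the level $\{I=c\}$ is an invariant real-analytic graph over $\mathbb T^2$. These graphs foliate a neighbourhood of infinity. Their sections at $t=0$ are the required invariant circles.

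**Proof of part 3.** We show that each strip $|p-\omega_j|\le6r$ meets $\mathcal N$. Differentiating $ZF_j=0$ in $p$ and in $q$ gives
$$Z(\partial_pF_j)=-\partial_qF_j,\qquad Z(\partial_qF_j)=u_{qq}\,\partial_pF_j.$$
So $\partial_pF_j$ is a Jacobi field along every orbit in the strip.

Let $Q_*$ be a minimum point of $\varepsilon V_j$. By analyticity it is an isolated critical point. The levels of (16) near $(Y,Q)=(0,Q_*)$ are therefore regular ovals. By (15), an orbit on such an oval goes around it periodically. It crosses $Q_j=Q_*$ alternately with $Y_j>0$ and with $Y_j<0$.

At these crossings, $\partial_pF_j=Y_j\,\partial_pY_j$ has the sign of $Y_j$. So this Jacobi field changes sign infinitely often, and the orbit has conjugate points.

If $J$ is infinite, the $\omega_j$ are unbounded, and hence so is $\mathcal N$. By Lemma 2, the system is not totally integrable at infinity.

**Proof of part 4.** The Fourier support of $V_j(q-\omega_jt)$ is a nonempty subset of $\{(k,m):k\ne0,\ m=-\omega_jk\}$, and these sets are disjoint. By (2), if $|J|\ge2$ and $\varepsilon\ne0$ is small, then $u_\varepsilon$ has nonzero Fourier coefficients with $k\neq0$ on two different lines through the origin. A function $V(aq+bt)+c(t)$ does not. ∎

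## References

[AV] M.-C. Arnaud, A. Venturelli, *A multidimensional Birkhoff theorem for time-dependent Tonelli Hamiltonians*, arXiv:1605.00883.

[B1] M. Bialy, *On Newton equations which are totally integrable at infinity*, arXiv:1505.07971.

[B2] M. Bialy, *On periodic solutions for a reduction of Benney chain*, arXiv:0804.2187.

[BI] D. Burago, S. Ivanov, *Riemannian tori without conjugate points are flat*, Geom. Funct. Anal. 4 (1994), 259–269.

[BM] M. Bialy, A. Mironov, *In search of periodic solutions for a reduction of the Benney chain*, arXiv:1706.05175.

[BP] M. Bialy, L. Polterovich, *Hopf-type rigidity for Newton equations*, Math. Res. Lett. 2 (1995), 695–700.

[CK] L. Corsi, V. Kaloshin, *Locally integrable non-Liouville analytic geodesic flows*, arXiv:1803.01222.

[DGI] G. Dimitroglou Rizell, E. Goodman, A. Ivrii, *Lagrangian isotopy of tori in $S^2\times S^2$ and $\mathbb CP^2$*, Geom. Funct. Anal. 26 (2016), 1297–1358.

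[OP] B. Albach et al., *Open problems in billiards and quantitative symplectic geometry*, arXiv:2602.12896, contribution of M. Bialy.

[TT] K. Takasaki, T. Takebe, *Integrable hierarchies and dispersionless limit*, Rev. Math. Phys. 7 (1995), 743–808.
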